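\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Sl}{Sl}

\begin{document}
\title[Noetherian Nichols algebras]
{Noetherian Nichols algebras over abelian groups have finite
Gelfand--Kirillov dimension}
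\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noetherian Nichols algebra of a Yetter--Drinfeld module
over an abelian group has finite Gelfand--Kirillov dimension. The module
need not be semisimple and the characteristic is arbitrary. We also
characterize the noetherian Nichols algebras in this class by a finiteness
condition on a multigraded Hilbert series. In characteristic $0$ it follows
that the Jordan and super Jordan planes are the only noetherian Nichols
algebras of blocks, which solves a problem of Andruskiewitsch, Heckenberger
and Vendramin.

Along the way we show that a connected graded braided Hopf algebra over an
abelian group has finite Gelfand--Kirillov dimension if it is noetherian
together with its graded dual.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
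\label{intro}

Let $\KK$ be an algebraically closed field of arbitrary characteristic and
$\Gamma$ be an abelian group. Fix a finite dimensional Yetter--Drinfeld
module $V$ over $\Gamma$, that is a $\Gamma$-graded vector space with an
action of $\Gamma$ preserving the grading. Its Nichols algebra $\BB(V)$ is
the connected graded braided Hopf algebra which is generated by $V$ and has
$V$ as its space of primitive elements. If $\Gamma$ acts semisimply, the
braiding of $V$ is of diagonal type; the positive parts of quantum groups
arise in this way. The first examples which are not of diagonal type are the
blocks, where the braiding is given by a single Jordan matrix.

A basic question about a noetherian Hopf algebra is how fast it can grow.
Noetherian connected graded algebras have subexponential growth by a theorem
of Stephenson and Zhang \cite{SZ}. This does not decide whether a noetherian
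Nichols algebra has polynomial growth, because Nichols algebras of
intermediate growth exist already in affine type. In this paper we answer
the question for all Yetter--Drinfeld modules over abelian groups.

Two constructions enter the statement. We call a connected graded algebra
with a compatible action of $\Gamma$ \emph{polynormal} if its augmentation
ideal is generated by a finite sequence of homogeneous elements, each of
which is normal and is a $\Gamma$-eigenvector modulo the preceding ones. We
call it \emph{almost polynormal} if it becomes polynormal after passing
finitely many times to an associated graded algebra, see \S\ref{2.4} for
details.

Next, choose a $\Gamma$-homogeneous basis $x_1, \ldots, x_\theta$ of $V$ such
that each $\KK x_1 + \cdots + \KK x_i$ is $\Gamma$-stable. Choose real numbers
$w_1 > \cdots > w_\theta$ which are linearly independent over $\Qset$. Give
$x_i$ the weight $w_i$, and filter $\BB(V)$ by the spans of the words of
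weight at least $w$, $w \in \Rset$. The associated graded algebra is
$\Nset^\theta$-graded. Denote its Hilbert series by
$h_V(t_1, \ldots, t_\theta)$.

\begin{theorem}
\label{tmain}
Let $V$ be a finite dimensional Yetter--Drinfeld module over an abelian
group and $V^\vee$ be its dual. The following conditions are equivalent:

(a) $\BB(V)$ is left or right noetherian.

(b) $\BB(V^\vee)$ is left or right noetherian.

(c) $\BB(V)$ is almost polynormal.

(d) The exponents of the monomials occurring in $\log h_V$ lie on finitely
many rays of $\Rset^\theta$.

If they hold, then $\BB(V)$ is noetherian on both sides and
$\GK \BB(V) < \infty$.
\end{theorem}

For braidings of diagonal type, the finiteness of the Gelfand--Kirillov
dimension of a noetherian Nichols algebra was proved by Andruskiewitsch,
Heckenberger and Vendramin \cite[Corollary 33]{AHV}. Among the questions left
open there is which Nichols algebras of blocks are noetherian
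\cite[Problem 59]{AHV}. Theorem \ref{tmain}, combined with the computation of
Gelfand--Kirillov dimensions by Andruskiewitsch, Angiono and Heckenberger
\cite{AAH}, gives the answer.

\begin{corollary}
\label{cblock}
In characteristic $0$, the Nichols algebra of the block $\VV(\epsilon,l)$ of
size $l \geq 2$ and eigenvalue $\epsilon$ is left or right noetherian if and
only if $l = 2$ and $\epsilon = \pm 1$.
\end{corollary}

There are two obstacles outside the diagonal case. The Weyl groupoid
\cite{HS} is defined for semisimple Yetter--Drinfeld modules. In addition,
the usual degeneration to diagonal type preserves growth, but
noetherianity does not in general pass to an associated graded algebra.
We show that one half of the relevant chain condition does pass to the
degeneration. The other half is supplied by the graded dual. This part of the
argument does not involve Nichols algebras and proves the following Theorem.

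\begin{theorem}
\label{tdual}
Let $R$ be a connected, locally finite, graded Hopf algebra in the category
of Yetter--Drinfeld modules over an abelian group. Assume that each of $R$
and its graded dual is left or right noetherian. Then $R$ is almost
polynormal. In particular, $\GK R < \infty$.
\end{theorem}

For the trivial group this is a statement about ordinary connected graded
Hopf algebras. If $V$ is concentrated in a single $\Gamma$-degree, then the
algebra $\BB(V)$ is isomorphic to its graded dual, so Theorem \ref{tdual}
applies to it. For general $V$ we factor $\BB(V)$ into slope subalgebras. The
slope subalgebras which contain generators are Nichols algebras of the
previous kind. We prove that all others are polynormal.

Factorizations by slope are familiar from Harder--Narasimhan theory for Hall
algebras, see Reineke \cite{Re}. The definition of slope subalgebras by the
coproduct and the convexity argument in \S\ref{3.2} follow the treatment of
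shuffle algebras by Negu\c{t} \cite{N}. Our normal sequences are modeled on
those formed by matrix coefficients in quantized function algebras, see
Joseph \cite[Chapter 9]{J}. We prove the statements that we need in the
generality of braided Hopf algebras.

Throughout the paper $\Nset$ contains $0$ and tensor products are taken over
$\KK$. The product of two subspaces of an algebra means the span of the
products of their elements. For a connected graded algebra $R$ we write
$R^+ = \bigoplus_{n>0} R_n$, and $|x|$ for the degree of a homogeneous
element $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Braided Hopf algebras, filtrations, and normal series}
\label{prelim}

\subsection{}
\label{2.1}
We refer to \cite{HS} for the standard facts in \S\ref{2.1}--\ref{2.2}.
Denote by $\YY$ the category of Yetter--Drinfeld modules over $\Gamma$. A
\emph{subobject} is a $\Gamma$-graded and $\Gamma$-stable subspace. If $x$ is
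$\Gamma$-homogeneous, $g_x$ will denote its $\Gamma$-degree. The braiding of
$\YY$ is
\[
c(x \otimes y) = g_x \cdot y \otimes x,
\]
and the braided tensor product of two algebras in $\YY$ has the
multiplication
\[
(a \otimes b)(a' \otimes b') = a (g_b \cdot a') \otimes b b'.
\]
Since $\Gamma$ is abelian and $\KK$ is algebraically closed, each finite
dimensional object of $\YY$ has a complete flag of subobjects.

All graded algebras and Hopf algebras below belong to $\YY$, are
$\Nset$-graded and connected, and have finite dimensional components. The
antipode $S$ of such a Hopf algebra $R$ is a bijective morphism in $\YY$ and
satisfies $S(xy) = (g_x \cdot S(y)) S(x)$. Therefore, if a left ideal $I$ of
$R$ is a subobject, then $S(I)$ is a right ideal.

\subsection{}
\label{2.2}
For a finite dimensional $V \in \YY$ let $V^\vee$ be the dual space, with the
grading $(V^\vee)_g = (V_g)^*$ and with $g \in \Gamma$ acting by the transpose
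of its action on $V$. (This differs from the usual dual by the automorphism
$g \mapsto g^{-1}$ of $\Gamma$, which does not change the braiding.) Under the
pairing $\langle f \otimes f', x \otimes y \rangle = f(y) f'(x)$ the braidings
of $V$ and $V^\vee$ are transposes of each other. Thus the graded dual
$R^\vee = \bigoplus_n R_n^\vee$ of a graded Hopf algebra is again a graded
Hopf algebra in $\YY$.

One has $\BB(V)^\vee \cong \BB(V^\vee)$. The algebra $\BB(V)$ depends only on
the braided vector space $(V,c)$. A decomposition
$V = V_1 \oplus \cdots \oplus V_m$ in $\YY$ gives an $\Nset^m$-grading of the
Hopf algebra $\BB(V)$, and the subalgebra generated by $V_i$ is $\BB(V_i)$.
Because of the grading, $\BB(V_i)$ is also a quotient algebra of $\BB(V)$.

\subsection{}
\label{2.3}
By a \emph{filtration} of a graded algebra $R$ we mean a family of graded
subobjects $F^w R$, $w \in \Rset$, with the following two properties. First,
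$F^u R \cdot F^w R \subseteq F^{u+w} R$. Second, each $R_n$ has a basis whose
elements carry real weights, with $1$ of weight $0$, such that $F^w R_n$ is
spanned by the basis elements of weight at least $w$. Set
\[
F^{>w} R = \sum_{u>w} F^u R, \qquad
\gr R = \bigoplus_{n,w} F^w R_n / F^{>w} R_n.
\]
If $R$ is a Hopf algebra and
$\De(F^w R) \subseteq \sum_u F^u R \otimes F^{w-u} R$, we speak of a
\emph{Hopf filtration}. In that case $\gr R$ is a \emph{bigraded} Hopf
algebra, that is a graded Hopf algebra whose grading is refined to a grading
by $\Nset \times \Rset$.

A Hopf filtration of $R$ induces one of $R^\vee$, where $F^w R_n^\vee$ is the
annihilator of $F^{>-w} R_n$. For this filtration
\begin{equation}
\label{dualgr}
\dim (\gr R^\vee)_{n,w} = \dim (\gr R)_{n,-w}.
\end{equation}

\subsection{}
\label{2.4}
Let $E$ be a graded algebra and $H$ be a graded subalgebra of it in $\YY$.

\begin{definition}
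A \emph{normal series} over $H$ of a subspace $M \subseteq E^+$ is a finite
chain
\[
0 = M_0 \subseteq M_1 \subseteq \cdots \subseteq M_r = M
\]
of graded subobjects which are $H$-subbimodules of $E$, together with
homogeneous elements $m_i \in M_i$ such that
\[
M_i = M_{i-1} + H m_i = M_{i-1} + m_i H.
\]
The algebra $H$ is \emph{polynormal} if $H^+$ has a normal series over $H$.
A graded algebra is \emph{almost polynormal} if a polynormal algebra can be
obtained from it by passing finitely many times to the associated graded
algebra of a filtration.
\end{definition}

If $M_i \neq M_{i-1}$, then $m_i$ spans the lowest component of
$M_i/M_{i-1}$. So $m_i$ is a $\Gamma$-eigenvector modulo $M_{i-1}$.

\begin{lemma}
\label{lseries}
If $M, N \subseteq E^+$ have normal series over $H$, then so do $M+N$ and
$MN$.
\end{lemma}
\begin{proof}
Let $(M_i, m_i)$ and $(N_j, n_j)$ be the two series. For the sum take the
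$M_i$, followed by the $M + N_j$. For the product take the subbimodules
$M_{i-1} N + M_i N_j$ in the lexicographic order of $(i,j)$, with the elements
$m_i n_j$. Indeed,
\begin{align*}
M_i N_j &= M_i N_{j-1} + M_i n_j
\subseteq M_{i-1} N + M_i N_{j-1} + H m_i n_j, \\
M_i N_j &= M_{i-1} N_j + m_i N_j
\subseteq M_{i-1} N + M_i N_{j-1} + m_i n_j H. \qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lpoly}
(1) An almost polynormal algebra is left and right noetherian and has finite
Gelfand--Kirillov dimension.

(2) A braided tensor product of two almost polynormal algebras is almost
polynormal.
\end{lemma}
\begin{proof}
(1) Let $(M_i, m_i)$ be a normal series of $R^+$. The image of $m_i$ in
$R/M_{i-1}$ is normal, of positive degree, and the quotient by it is $R/M_i$.
A graded algebra is left (right) noetherian if its quotient by a homogeneous
normal element of positive degree is so \cite[Lemma 8.2]{ATV}. Hence $R$ is
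noetherian. The Hilbert series $h_i$ of $R/M_i$ satisfy
$h_{i-1} \leq h_i + t^{|m_i|} h_{i-1}$ coefficientwise. Thus the Hilbert
series of $R$ is bounded by $\prod_i (1 - t^{|m_i|})^{-1}$, and $\dim R_n$ is
bounded by a polynomial in $n$.

Both properties lift from $\gr R$ to $R$. The two algebras have the same
Hilbert series, and a strict inclusion of graded one sided ideals of $R$
induces a strict inclusion in $\gr R$. For $\Nset$-graded algebras it is
enough to check the chain condition on graded one sided ideals.

(2) Filtrations of $R$ and $R'$ give a filtration of $R \otimes R'$ with
associated graded algebra $\gr R \otimes \gr R'$. So we may assume that $R^+$
and $(R')^+$ have normal series $(M_i, m_i)$ and $(N_j, n_j)$. Since $m_i$ is
a $\Gamma$-eigenvector modulo $M_{i-1}$, the ideals $M_i \otimes R'$ followed
by the ideals $R^+ \otimes R' + R \otimes N_j$ form a normal series, with the
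elements $m_i \otimes 1$ and $1 \otimes n_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The slope subalgebras $H_s$}
\label{slopes}

\subsection{}
\label{3.1}
In this section $E = \bigoplus_{\al \in \Nset \times \Rset} E_\al$ is a
bigraded Hopf algebra, and homogeneous elements are homogeneous for the
bigrading and for the $\Gamma$-grading. The \emph{slope} of $(n,w)$, $n>0$, is
$w/n$. For $s \in \Rset$ set
\[
\ell_s(n,w) = w - sn.
\]
We write $\deg x$ for the bidegree of $x$ and $\ell_s(x) = \ell_s(\deg x)$.
Denote by $\De_{\al_1, \ldots, \al_r}$ the component of the iterated coproduct
in $E_{\al_1} \otimes \cdots \otimes E_{\al_r}$. For homogeneous $x$ let
\[
\Sigma(x) = \{ \al \mid \De_{\al, \deg x - \al}(x) \neq 0 \}.
\]
Since $\De$ is an algebra homomorphism,
$\Sigma(xy) \subseteq \Sigma(x) + \Sigma(y)$.

Define four subspaces of $E$ as the spans of the homogeneous elements $x$
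subject to the following conditions:
\begin{align*}
A_{\geq s} &: \quad \ell_s(\al) \geq 0
  && \text{for all } \al \in \Sigma(x), \\
A_{> s} &: \quad \ell_s(\al) > 0
  && \text{for all } \al \in \Sigma(x), \ \al \neq 0, \\
A_{\leq s} &: \quad \ell_s(\deg x - \al) \leq 0
  && \text{for all } \al \in \Sigma(x), \\
A_{< s} &: \quad \ell_s(\deg x - \al) < 0
  && \text{for all } \al \in \Sigma(x), \ \al \neq \deg x.
\end{align*}
They are subalgebras and subobjects. The \emph{slope subalgebra}
\[
H_s = A_{\geq s} \cap A_{\leq s}
\]
is the part of $A_{\geq s}$ on which $\ell_s$ vanishes. It contains all
homogeneous primitive elements of slope $s$. Set
\[
\Sl(E) = \{ s \in \Rset \mid H_s \neq \KK \}.
\]

\subsection{}
\label{3.2}
A \emph{polygon} is a sequence $P = (\al_1, \ldots, \al_r)$ of vectors
$\al_i = (n_i, n_i s_i)$, $n_i \in \Zset_{>0}$, with $s_1 < \cdots < s_r$. We
identify it with the convex piecewise linear function whose graph starts at
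the origin and has these edges. For two polygons with the same endpoint,
$Q \geq P$ refers to the pointwise order. Set
\[
\varphi(P) = \sum_i n_i s_i^2 = \int (P')^2.
\]
Integration by parts gives
$\varphi(P) - \varphi(Q) = \int (P' - Q')^2 + 2 \int (Q - P) \, dQ'$.
Since $Q'$ is nondecreasing,
\begin{equation}
\label{phi}
Q \geq P, \ Q \neq P \quad \Rightarrow \quad \varphi(Q) < \varphi(P).
\end{equation}

Write $\De_P = \De_{\al_1, \ldots, \al_r}$. Let $E^P$ be the space of those
$x$ of bidegree $\sum_i \al_i$ for which $\Sigma(x)$ lies on or above $P$. By
coassociativity, if $\De_Q(x) \neq 0$, then the vertices of $Q$ belong to
$\Sigma(x)$. Hence
\begin{equation}
\label{above}
x \in E^P, \ \De_Q(x) \neq 0 \quad \Rightarrow \quad Q \geq P.
\end{equation}

Any two polygons $P$ and $Q$ can be written over a common list of slopes
$s_1 < \cdots < s_r$ by allowing zero edges, which contribute tensor factors
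$1$ to $\De_P$ and $\De_Q$. The polygon $P + Q$ is obtained by adding the
edges of equal slope. Note that $\varphi(P+Q) = \varphi(P) + \varphi(Q)$.

\begin{lemma}
\label{lprod}
If $x \in E^P$ and $y \in E^Q$, then $xy \in E^{P+Q}$ and
\[
\De_{P+Q}(xy) = \De_P(x) \De_Q(y)
\]
in the braided tensor power $E^{\otimes r}$.
\end{lemma}
\begin{proof}
A point lies on or above $P$ if and only if, for all $s$, the value of
$\ell_s$ at it is at least $\sum_i \min(0, \ell_s(\al_i))$. This bound is
additive in $P$, which proves the first statement.

For $s_i < s < s_{i+1}$, the vertex $\al_1 + \cdots + \al_i$ is the only point
on or above $P$ at which the bound is attained. So the $i$-th vertex of $P+Q$
can be written as a sum of points of $\Sigma(x)$ and $\Sigma(y)$ only by using
the $i$-th vertices of $P$ and $Q$. The second statement follows, because the
iterated coproduct $E \to E^{\otimes r}$ is an algebra homomorphism.
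\end{proof}

For a polygon $P$ as above denote
\[
T^P = (H_{s_1})_{\al_1} \otimes \cdots \otimes (H_{s_r})_{\al_r},
\]
and let $H^P \subseteq E$ be the image of $T^P$ under multiplication.

\begin{proposition}
\label{pfact}
(1) Multiplication $T^P \to H^P$ is bijective with inverse $\De_P$, and
\[
E = \bigoplus_P H^P, \qquad E^P = \bigoplus_{Q \geq P} H^Q.
\]

(2) The subalgebras $A_{\geq s}$, $A_{>s}$, $A_{\leq s}$, $A_{<s}$ are the
sums of those $H^P$ for which all slopes of $P$ are respectively $\geq s$,
$>s$, $\leq s$, $<s$. In particular, multiplication gives bijections
\[
E \cong A_{<s} \otimes H_s \otimes A_{>s}, \quad
A_{\geq s} \cong H_s \otimes A_{>s}, \quad
A_{\leq s} \cong A_{<s} \otimes H_s.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lprod}, $H^P \subseteq E^P$ and
$\De_P(h_1 \cdots h_r) = h_1 \otimes \cdots \otimes h_r$ for
$h_i \in (H_{s_i})_{\al_i}$. Suppose that $\sum_P y_P = 0$, where
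$y_P \in H^P$ are not all zero. Choose $P$ with $y_P \neq 0$ and $\varphi(P)$
maximal. By \eqref{phi} and \eqref{above}, $\De_P$ annihilates all other
terms. So $\De_P(y_P) = 0$, which is a contradiction. Thus the sum of the
$H^P$ is direct.

Let $x \in E^+$ be nonzero and homogeneous. The set $\Pi(x)$ of polygons $P$
with $\De_P(x) \neq 0$ is finite. It is nonempty, since it contains the
polygon with one edge. Let $P \in \Pi(x)$ maximize $\varphi$. We claim that
$\De_P(x) \in T^P$. If not, some edge of $P$ splits as
$\al_i = \al' + \al''$ with $\ell_{s_i}(\al') < 0$ and
\[
\De_{\al_1, \ldots, \al', \al'', \ldots, \al_r}(x) \neq 0.
\]
Let $Q$ be the lower convex hull of the path with these edges. Its edges are
sums of consecutive edges of the path, so $Q \in \Pi(x)$ by coassociativity.
But $Q \leq P$ and $Q \neq P$, which contradicts \eqref{phi} and the choice
of $P$.

For each $P \in \Pi(x)$ which maximizes $\varphi$, let $y_P \in H^P$ be the
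element with $\De_P(y_P) = \De_P(x)$. By \eqref{phi} and \eqref{above}, either
$x - \sum y_P = 0$, or the maximum of $\varphi$ on $\Pi(x - \sum y_P)$ is
smaller than on $\Pi(x)$. Only finitely many polygons with endpoint $\deg x$
have all their edges among the bidegrees of $E$. So the procedure terminates
and $x \in \sum_P H^P$.

If $x \in E^{P_0}$, each polygon used in the procedure satisfies $P \geq P_0$
by \eqref{above}, and the procedure stays inside $E^{P_0}$. This completes the
proof of (1). In the same way, if $x \in A_{\geq s}$, the first edge of each
$P \in \Pi(x)$ has slope $\geq s$. Since $H_t \subseteq A_{\geq s}$ for
$t \geq s$, the procedure stays inside $A_{\geq s}$. The other three cases
of (2) are analogous, with the last edge in place of the first for
$A_{\leq s}$ and $A_{<s}$.
\end{proof}

\begin{corollary}
\label{chilb}
The set $\Sl(E)$ consists of the slopes of the bidegrees which occur in the
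logarithm of the bigraded Hilbert series of $E$.
\end{corollary}
\begin{proof}
The Hilbert series of $E$ is the product of those of the $H_s$. The logarithm
of the Hilbert series of $H_s$ involves only bidegrees of slope $s$, and it
vanishes if and only if $H_s = \KK$.
\end{proof}

\begin{corollary}
\label{ctensor}
If $\Sl(E)$ is finite and all $H_s$ are almost polynormal, then $E$ is almost
polynormal.
\end{corollary}
\begin{proof}
Let $\Sl(E) = \{ s_1 < \cdots < s_r \}$. Give $H^P$ the weight $-\varphi(P)$.
By Lemma \ref{lprod}, Proposition \ref{pfact} and \eqref{phi}, the product
$H^P H^Q$ lies in the sum of $H^{P+Q}$ and summands of larger weight.
Moreover, the component in $H^{P+Q}$ is computed in the braided tensor product
$H_{s_1} \otimes \cdots \otimes H_{s_r}$. So these weights define a filtration
of $E$ whose associated graded algebra is this tensor product. Now apply
Lemma \ref{lpoly} (2).
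\end{proof}

\subsection{}
\label{3.3}
For the rest of the section assume that $\Sl(E)$ is finite. Fix $s$ and write
$H = H_s$. For $c>0$ denote by $Y^c$ the part of $A_{>s}$ on which
$\ell_s = c$, and by $Z^c$ the part of $A_{<s}$ on which $\ell_s = -c$.

There is $\varepsilon > 0$ such that all elements of $\Sl(E)$ other than $s$
are at distance at least $\varepsilon$ from $s$. By Proposition \ref{pfact},
$|\ell_s(x)| \geq \varepsilon |x|$ for homogeneous $x$ in $A_{>s}$ or
$A_{<s}$. Therefore
\begin{equation}
\label{findim}
\dim \bigoplus_{c \leq c_0} (Y^c \oplus Z^c) < \infty
\quad \text{for all } c_0.
\end{equation}

\begin{lemma}
\label{lcomm}
One has $H Y^c = Y^c H$ and $H Z^c = Z^c H$. These spaces have normal series
over $H$.
\end{lemma}
\begin{proof}
For $x \in A_{\geq s}$ let $\delta(x)$ be the sum of the components of
$\De(x)$ whose first tensor factor has $\ell_s = 0$. All first factors have
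$\ell_s \geq 0$, so $\delta \colon A_{\geq s} \to E \otimes E$ is an algebra
homomorphism. For homogeneous $y \in Y^c$ and $h \in H$ we have
$\delta(y) = 1 \otimes y$. Hence, up to terms whose first factor has degree
less than $|h|$,
\[
\delta(hy) = h \otimes y + \cdots, \qquad
\delta(yh) = g_y \cdot h \otimes y + \cdots.
\]
By Proposition \ref{pfact} (2), the element $yh - (g_y \cdot h) y$ belongs to
$H Y^c \cong H \otimes Y^c$. The first formula shows that $\delta$ detects the
terms of largest $H$-degree in an element of this space. We conclude that
\begin{equation}
\label{yh}
yh - (g_y \cdot h) y \in \sum_{n > |y|} H \, Y^c_n,
\end{equation}
where the subscript $n$ refers to the $\Nset$-grading. The same argument for
$A_{\leq s}$, using the components of $\De$ whose second factor has
$\ell_s = 0$, gives
\begin{equation}
\label{hz}
hz - (g_h \cdot z) h \in \sum_{n > |z|} Z^c_n \, H
\end{equation}
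for homogeneous $z \in Z^c$.

Choose a complete flag $0 = Y_0 \subset Y_1 \subset \cdots$ of graded
subobjects of $Y^c$ which runs through the components $Y^c_n$ in order of
decreasing $n$. Choose homogeneous $y_i \in Y_i \setminus Y_{i-1}$. By
\eqref{yh}, $y_i h \in (g_{y_i} \cdot h) y_i + H Y_{i-1}$. Since $g_{y_i}$ acts
bijectively on $H$, induction on $i$ gives
\[
Y_i H = H Y_i = H Y_{i-1} + H y_i = H Y_{i-1} + y_i H.
\]
Choose a flag $Z_i$ of $Z^c$ and elements $z_i$ in the same way. Then
$g_h \cdot z_i \in \KK^\times z_i + Z_{i-1}$, so \eqref{hz} gives
$h z_i \in \KK^\times z_i h + Z_{i-1} H$. The same induction applies.
\end{proof}

\begin{lemma}
\label{lfg}
If $E$ is finitely generated and $\Sl(E)$ is finite, then each $H_s$ is a
finitely generated algebra.
\end{lemma}
\begin{proof}
Let $\Sl(E) = \{ s_1 < \cdots < s_r \}$. Then $A_{\geq s_1} = E$ and
$A_{> s_i} = A_{\geq s_{i+1}}$. The algebra $H_s$ is the quotient of
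$A_{\geq s}$ by the ideal on which $\ell_s > 0$. So it suffices to show that
$A_{>s}$ is finitely generated whenever $A_{\geq s}$ is.

Suppose that $A_{\geq s}$ has homogeneous generators with $\ell_s \leq c_0$.
Let $A' \subseteq A_{>s}$ be the subalgebra generated by the $Y^c$ with
$c \leq c_0$. It is finitely generated by \eqref{findim}. By Lemma
\ref{lcomm}, $H_s A'$ is a subalgebra. It contains the generators of
$A_{\geq s}$, so $H_s A' = H_s A_{>s}$. Proposition \ref{pfact} (2) implies
that $A' = A_{>s}$.
\end{proof}

\subsection{}
\label{3.4}
The next Theorem describes the slope subalgebras which contain no generators.

\begin{theorem}
\label{tinner}
Assume that $\Sl(E)$ is finite and that $E$ is generated by finitely many
homogeneous primitive elements, none of which has slope $s$. Then $H_s$ is
polynormal.
\end{theorem}
\begin{proof}
Write $H = H_s$. Each generator lies in some $H_t$ with $t \neq s$, and thus
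in some $Y^c$ or $Z^c$. By Lemmas \ref{lcomm} and \ref{lseries}, each finite
subset of $E^+$ is contained in a subspace of $E^+$ which has a normal series
over $H$. Using Lemma \ref{lfg}, choose such a subspace $M$ containing a set
of homogeneous generators of positive degree of the algebra $H$. Let
$(M_i, m_i)$ be a normal series of $M$.

By Proposition \ref{pfact} (2),
\[
E = H \oplus \big( A_{<s}^+ H A_{>s} + A_{<s} H A_{>s}^+ \big).
\]
Lemma \ref{lcomm} gives $H A_{<s}^+ = A_{<s}^+ H$ and
$H A_{>s}^+ = A_{>s}^+ H$, so the second summand is an $H$-subbimodule. Thus
the projection $\pi \colon E \to H$ is a homomorphism of $H$-bimodules and of
graded objects of $\YY$. Consequently $(\pi(M_i), \pi(m_i))$ is a normal
series of $\pi(M)$. Finally, $\pi(M)$ is an ideal of $H$ which lies in $H^+$
and contains the generators of $H$. So $\pi(M) = H^+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
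\section{Left ideals and slopes of noetherian Hopf algebras}
\label{noeth}

\subsection{}
\label{4.1}
Let $R$ be a graded Hopf algebra with a Hopf filtration and set $E = \gr R$.
The notation of \S\ref{3.1} will refer to $E$; we do not assume that $\Sl(E)$
is finite. For $s \in \Rset$ define
\[
X_s = \bigoplus_{n>0} F^{sn} R_n, \qquad I_s = R X_s.
\]
The left ideals $I_s$ are graded subobjects, and they increase as $s$
decreases. The following Proposition shows that they are no larger than the
corresponding left ideals of $E$.

\begin{proposition}
\label{pflat}
For all $s \in \Rset$ and $n \in \Nset$,
\[
\dim (R/I_s)_n = \dim (A_{<s})_n.
\]
\end{proposition}
\begin{proof}
Write $A = A_{\geq s}$ and $B = A_{<s}$. Choose a linear map
$\sig \colon E \to R$ with $\sig(1) = 1$ which restricts to a section of each
projection $F^w R_m \to E_{m,w}$. Since multiplication $B \otimes A \to E$ is
bijective, so is the map
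\[
B \otimes A \to R, \qquad b \otimes a \mapsto \sig(b) \sig(a).
\]
It is therefore enough to prove that $I_s$ equals
$J = \sig(B) \sig(A^+)$. The inclusion $J \subseteq I_s$ holds because
$\sig(A^+) \subseteq X_s$.

Fix $n$. For $w \in \Rset$ let $K^w$ be the span of the products $rx$ of
degree $n$ with
\[
r \in F^u R_{n-m}, \quad x \in F^v R_m, \quad
m > 0, \quad v \geq sm, \quad u + v \geq w,
\]
and let $K^{>w} = \sum_{w' > w} K^{w'}$. One can restrict $u$ and $v$ to the
finitely many weights occurring in degrees $\leq n$. So this is a finite
filtration of $(I_s)_n$, and it suffices to show that
$K^w \subseteq J + K^{>w}$.

Take a product $rx$ as above with $u+v = w$. We modify it three times modulo
$K^{>w}$. The image of $x$ in $E_{m,v}$ has $\ell_s \geq 0$, while
$\ell_s < 0$ on $B^+$. So this image lies in $B A^+$. Modulo $F^{>v} R_m$, we
can thus replace $x$ by a sum of terms $\sig(b') \sig(a')$ with homogeneous
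$b' \in B$ and $a' \in A^+$ of total weight $v$. This replaces $rx$ by a sum of
terms
\[
\big( r \sig(b') \big) \cdot \sig(a').
\]
Since $\ell_s(a') \geq 0$, we may alter the first factor by elements of higher
filtration. Writing its image in $E$ as a sum of products $ba$ with homogeneous
$b \in B$ and $a \in A$, we arrive at a sum of terms
\[
\sig(b) \cdot \big( \sig(a) \sig(a') \big)
\]
of total weight $w$. Since $\ell_s(a) + \ell_s(a') \geq 0$ and $|a'|>0$, we may
now alter the second factor by elements of higher filtration. This turns the
term into $\sig(b) \sig(aa')$, which belongs to $J$.
\end{proof}

\begin{corollary}
\label{cchain}
(1) If $R$ is left or right noetherian, then $\Sl(\gr R)$ contains no infinite
strictly decreasing sequence.

(2) If each of $R$ and $R^\vee$ is left or right noetherian, then
$\Sl(\gr R)$ is finite.

(3) If a bigraded Hopf algebra $E$ is left or right noetherian, then $\Sl(E)$
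is finite.
\end{corollary}
\begin{proof}
(1) Let $s > s'$ belong to $\Sl(\gr R)$. By Proposition \ref{pfact} (2),
$A_{<s}$ strictly contains $A_{<s'}$. So $I_s \subsetneq I_{s'}$ by
Proposition \ref{pflat}. An infinite decreasing sequence of slopes would give
an infinite ascending chain of left ideals. Its image under the antipode would
be an infinite ascending chain of right ideals, see \S\ref{2.1}.

(2) By \eqref{dualgr} and Corollary \ref{chilb},
$\Sl(\gr R^\vee) = - \Sl(\gr R)$. Applying (1) to $R$ and $R^\vee$, we see that
$\Sl(\gr R)$ contains no infinite strictly monotone sequence. Such a subset of
$\Rset$ is finite.

(3) The weights of $E$ define a Hopf filtration with associated graded algebra
$E$. The negatives of the weights define another one, for which the set of
slopes is $-\Sl(E)$ by Corollary \ref{chilb}. Apply (1) to both.
\end{proof}

\subsection{}
\label{4.2}
Let $R$ be a graded Hopf algebra generated by $R_1 \oplus \cdots \oplus R_d$.
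Choose a basis $x_1, \ldots, x_\theta$ of this space which is homogeneous for
the gradings by $\Nset$ and $\Gamma$, with degrees
$d_1 \leq \cdots \leq d_\theta$, such that each
$\KK x_1 + \cdots + \KK x_i$ is a subobject. Choose successively real weights
$w_1, \ldots, w_\theta$, linearly independent over $\Qset$, so that $w_i$ is
smaller than the weight of each word of degree $d_i$ in
$x_1, \ldots, x_{i-1}$. Let $F^w R$ be the span of the words of weight at least
$w$. By the choice of the weights,
\[
g \cdot x_i \in \KK^\times x_i + F^{>w_i} R \qquad \text{for } g \in \Gamma,
\]
and $\De(x_i) - x_i \otimes 1 - 1 \otimes x_i$ is a linear combination of
tensors $x_j \otimes x_l$ with $w_j + w_l > w_i$. Thus $F$ is a Hopf
filtration. The Hopf algebra $E = \gr R$ is generated by the images
$\bar{x}_i \in E_{d_i, w_i}$, some of which may vanish. Each $\bar{x}_i$ is
primitive and spans a subobject. For $R = \BB(V)$ and $d=1$ this is the
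filtration from the Introduction.

\begin{proposition}
\label{pdiag}
For the above filtration, if $\Sl(\gr R)$ is finite, then $R$ is almost
polynormal.
\end{proposition}
\begin{proof}
Because the weights are linearly independent over $\Qset$, a word in the
$\bar{x}_j$ has slope $w_i/d_i$ only if it is a power of $\bar{x}_i$. So
$H_{w_i/d_i}$ is generated by $\bar{x}_i$ and is polynormal. All other slope
subalgebras of $\gr R$ are polynormal by Theorem \ref{tinner}. By Corollary
\ref{ctensor}, $\gr R$ is almost polynormal, and therefore so is $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdual}]
The ideal $R^+$ is finitely generated on one side, so $R$ is a finitely
generated algebra and has a filtration as above. The set $\Sl(\gr R)$ is finite
by Corollary \ref{cchain} (2). The Theorem follows from Proposition
\ref{pdiag} and Lemma \ref{lpoly} (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
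\section{Nichols algebras}
\label{nichols}

\subsection{}
\label{5.1}
We first treat modules with one homogeneous component.

\begin{lemma}
\label{lone}
Assume that $V = V_g$ for some $g \in \Gamma$ and that $\BB(V)$ is left or
right noetherian. Then $\BB(V)$ and $\BB(V^\vee)$ are almost polynormal.
\end{lemma}
\begin{proof}
The braiding of $V$ is $x \otimes y \mapsto g \cdot y \otimes x$. The braiding
of $V^\vee$ is given by the same formula with the transpose of $g$. A matrix
is conjugate to its transpose, so $V$ and $V^\vee$ are isomorphic braided
vector spaces, although they need not be isomorphic in $\YY$. Hence the
algebras $\BB(V)$ and $\BB(V^\vee) \cong \BB(V)^\vee$ are isomorphic. Theorem
\ref{tdual} applies to both of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Assume (a). Let $V = V_{g_1} \oplus \cdots \oplus V_{g_m}$ be the decomposition
into nonzero $\Gamma$-homogeneous components. Choose real numbers
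$u_1, \ldots, u_m$ which are linearly independent over $\Qset$. Place $V_{g_i}$
and $V_{g_i}^\vee$ in bidegree $(1,u_i)$. This makes $\BB(V)$ and
$\BB(V^\vee)$ into bigraded Hopf algebras with the same Hilbert series. By
Corollaries \ref{cchain} (3) and \ref{chilb}, both have finitely many slopes.

The part of $\BB(V)$ of slope $u_i$ is the Hopf subalgebra $\BB(V_{g_i})$, so
$H_{u_i} = \BB(V_{g_i})$. Likewise, the corresponding slope subalgebra of
$\BB(V^\vee)$ is $\BB(V_{g_i}^\vee)$. The algebra $\BB(V_{g_i})$ is left or
right noetherian, being a quotient of $\BB(V)$. So these two slope subalgebras
are almost polynormal by Lemma \ref{lone}. All other slope subalgebras of
$\BB(V)$ and $\BB(V^\vee)$ are polynormal by Theorem \ref{tinner}. Corollary
\ref{ctensor} shows that $\BB(V)$ and $\BB(V^\vee)$ are almost polynormal.

Together with Lemma \ref{lpoly} (1), this proves that (a) implies (b), (c) and
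the last statement of the Theorem. The implication (b) $\Rightarrow$ (a)
follows by symmetry, and (c) $\Rightarrow$ (a) is part of Lemma
\ref{lpoly} (1).

It remains to consider (d). Filter $\BB(V)$ as in the Introduction. Since
$w_1, \ldots, w_\theta$ are linearly independent over $\Qset$, two nonzero
elements of $\Nset^\theta$ give the same slope if and only if they lie on the
same ray. By Corollary \ref{chilb}, (d) says that $\Sl(\gr \BB(V))$ is finite.
So (a) and (b) imply (d) by Corollary \ref{cchain} (2), and (d) implies (c) by
Proposition \ref{pdiag}.
\end{proof}

\begin{remark}
The algebraic closedness of $\KK$ was used only to find complete flags of
subobjects in subquotients of tensor powers of $V$ and $V^\vee$. Over an
arbitrary field these flags exist after a finite field extension, which
preserves noetherianity and growth. So noetherian Nichols algebras over
abelian groups have finite Gelfand--Kirillov dimension over every field.
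\end{remark}

\subsection{}
\label{5.2}
Let $\Gamma = \Zset$ with generator $g$. For $\epsilon \in \KK^\times$ and
$l \geq 2$, the block $\VV(\epsilon,l)$ is the Yetter--Drinfeld module
concentrated in degree $g$ on which $g$ acts by a Jordan matrix of size $l$ and
eigenvalue $\epsilon$.

\begin{theorem}[Andruskiewitsch, Angiono, Heckenberger \cite{AAH}]
\label{tAAH}
Assume that $\KK$ has characteristic $0$. Then
$\GK \BB(\VV(\epsilon,l)) < \infty$ if and only if $l=2$ and
$\epsilon = \pm 1$. In these cases $\BB(\VV(\epsilon,2))$ is generated by
$x_1$ and $x_2$ with the defining relations
\begin{align*}
&x_2 x_1 - x_1 x_2 + \tfrac{1}{2} x_1^2 = 0
&& (\epsilon = 1, \text{ the Jordan plane}), \\
&x_1^2 = 0, \quad x_2 z - z x_2 - x_1 z = 0
&& (\epsilon = -1, \text{ the super Jordan plane}),
\end{align*}
where $z = x_1 x_2 + x_2 x_1$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cblock}]
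The condition is necessary by Theorems \ref{tmain} and \ref{tAAH}. The
noetherianity of the two planes is well known, and we recall the reason. In
the Jordan plane $x_1$ is normal with quotient $\KK[x_2]$. In the super Jordan
plane $x_1 z = z x_1$ and $x_2 z = z (x_2 + x_1)$, so $z$ is normal. Modulo
$z$, the element $x_1$ is normal with quotient $\KK[x_2]$. Both algebras are
noetherian by \cite[Lemma 8.2]{ATV}.
\end{proof}

\subsection{}
\label{5.3}
Theorem \ref{tmain} has the following consequence for ordinary Hopf algebras.

\begin{corollary}
Let $K$ be a left noetherian, coradically graded, pointed Hopf algebra whose
group $\Gamma$ of group-like elements is abelian. Then the subalgebra of $K$
generated by the group-like and skew-primitive elements has finite
Gelfand--Kirillov dimension.
\end{corollary}
\begin{proof}
This subalgebra is the bosonization $K' = \BB(V) \# \KK \Gamma$, where $V$ is
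the infinitesimal braiding of $K$, see \cite{HS}. A pointed Hopf algebra is
free over each of its Hopf subalgebras \cite{Ra}, and $K'$ is free over
$\BB(V)$. So $K'$ and $\BB(V)$ are left noetherian. It follows that $V$ is
finite dimensional. Also $\Gamma$ is finitely generated, since $\KK\Gamma$ is a
quotient of $K'$. A word of length $n$ in $V$ and the generators of $\Gamma$
lies in the product of $\bigoplus_{i \leq n} \BB(V)_i$ and the span of the ball
of radius $n$ in $\Gamma$. Both factors have polynomially bounded dimension,
the first one by Theorem \ref{tmain}.
\end{proof}

\begin{remark}
We do not prove that the assumption on the dual can be dropped from Theorem
\ref{tdual} for an arbitrary $R$. For $R = U(L)$, where $L$ is a positively
graded Lie algebra in characteristic $0$, this would be the graded case of the
conjecture of Sierra and Walton \cite{SW} that only finite dimensional Lie
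algebras have noetherian enveloping algebras.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
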